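\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\e{\mathrm{e}}
\newcommand\bk{\mathbf{k}}
\newcommand\bs{\mathbf{s}}
\newcommand\bg{\mathbf{g}}
\newcommand\bff{\mathbf{f}}

\title{Sum of digits of Euler's function and of divisor sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 2015 Pollack and Vandehey showed that the digits of Euler's function $\varphi(n)$ and of the divisor sum $\sigma(n)$ have the expected frequencies. We solve Gelfond's problem for these functions. In arbitrary bases, equal or not, the sums of digits of $n$, $\varphi(n)$ and $\sigma(n)$ are jointly equidistributed in residue classes, under Gelfond's coprimality condition. We deduce this from a joint local limit theorem in total variation. Both results also hold with the sum of proper divisors in place of $\sigma(n)$. As a consequence, the conjecture of Erd\H{o}s, Granville, Pomerance and Spiro holds for every set defined by a condition on the sum of digits.
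\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main result}
Fix a base $q\geq 2$. Every integer $n\geq0$ can be written in exactly one way as
\[
 n=\sum_{k\geq0}\delta_k(n)q^k,\qquad \delta_k(n)\in\{0,\dots,q-1\},
\]
and its sum of digits is $s_q(n)=\sum_k\delta_k(n)$. Among the integers $n\leq x$, this function has mean and variance asymptotic to
\[
 \mu_q=\frac{q-1}{2}\log_q x\qquad\text{and}\qquad \tau_q^2=\frac{q^2-1}{12}\log_q x .
\]
We write
\[
 w_q(k)=\frac1{\tau_q\sqrt{2\pi}}\exp\left(-\frac{(k-\mu_q)^2}{2\tau_q^2}\right)
\]
for the corresponding Gaussian density.

One always has $s_q(n)\equiv n\bmod q-1$. In 1968 Gelfond \cite{Gelfond} proved that $s_q(n)$ is equidistributed modulo every $m$ coprime to $q-1$. He asked whether this remains true for several bases at once, and along arithmetically defined sequences, namely the primes and the values of polynomials. Coprime bases were treated by B\'esineau \cite{Besineau} and Kim \cite{Kim}. Mauduit and Rivat \cite{MRsquares,MRprimes} settled the squares and the primes, and Spiegelhofer \cite{cubes} settled the cubes for $q=m=2$. For the primes, even the individual values are understood \cite{DMR}.

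\begin{theorem}[Drmota, Mauduit, Rivat, 2009]\label{thm_DMR}
Uniformly for $k\geq0$ coprime to $q-1$,
\[
 \#\{p\leq x: s_q(p)=k\}=\frac{q-1}{\varphi(q-1)}\,\pi(x)\left(w_q(k)+o\big((\log x)^{-1/2}\big)\right).
\]
\end{theorem}

Less is known along the values of Euler's function $\varphi$ and of the divisor sum $\sigma$. The closest earlier result of which we are aware is the following \cite{PV}.

\begin{theorem}[Pollack, Vandehey, 2015]
Let $f$ be any composition of $\varphi$, $\sigma$ and Carmichael's function. The number $0.f(1)f(2)f(3)\dots$, formed by concatenating base $q$ expansions, is normal in base $q$.
\end{theorem}

Digit frequencies determine the sum of digits up to an error $o(\log x)$. They do not determine its parity, nor how the digits of $\varphi(n)$ and $\sigma(n)$ are related to each other and to those of $n$.

The digits of the sum of proper divisors $\sigma(n)-n$ have been studied because of a conjecture of Erd\H{o}s, Granville, Pomerance and Spiro \cite{EGPS}. It predicts that, if $\mathcal A$ has density zero, then so does $\{n:\sigma(n)-n\in\mathcal A\}$. Pollack \cite{Pollack} proved this for the palindromes, and Pollack, Pomerance and Thompson \cite{PPT} for all sets with at most $x^{1/2+o(1)}$ elements up to $x$. Benli, Cesana, Dartyge, Dombrowsky and Thompson \cite{BCDDT} proved it for the integers with missing digits.

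In this paper we answer Gelfond's question for these functions, jointly and in arbitrary bases. Let $q_1,q_2,q_3\geq2$ be integers, not necessarily distinct, and let $a\in\{0,1\}$. Put
\[
 g_1(n)=n,\qquad g_2(n)=\varphi(n),\qquad g_3(n)=\sigma(n)-an .
\]

\begin{theorem}\label{thm_mod}
Let $m_1,m_2,m_3$ be positive integers with $\gcd(m_i,q_i-1)=1$. For all integers $l_1,l_2,l_3$,
\[
 \#\{n\leq x: s_{q_i}(g_i(n))\equiv l_i \bmod m_i\text{ for }i=1,2,3\}=\frac{x}{m_1m_2m_3}+o(x).
\]
Moreover, the moduli may depend on $x$. As long as $m_i=o(\sqrt{\log x})$, the absolute values of the errors, summed over all $m_1m_2m_3$ residue classes, add up to $o(x)$.
\end{theorem}

The range of the moduli is best possible, since the sums of digits fluctuate on the scale $\sqrt{\log x}$. The theorem follows from a statement about the exact values of
\[
 \bs(n)=\big(s_{q_1}(g_1(n)),\,s_{q_2}(g_2(n)),\,s_{q_3}(g_3(n))\big).
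\]
Any fixed integer divides $\varphi(n)$ and $\sigma(n)$ for almost all $n$. Hence $\bs(n)$ almost always lies in $\Gamma_n$, where
\[
 \Gamma_r=\{\bk\in\ZZ^3: k_1\equiv r\bmod q_1-1,\ \ k_2\equiv0\bmod q_2-1,\ \ k_3\equiv -ar\bmod q_3-1\}.
\]
The union $\Gamma=\bigcup_r\Gamma_r$ is a subgroup of $\ZZ^3$. Let $I$ be its index, and put
\[
 W(\bk)=w_{q_1}(k_1)w_{q_2}(k_2)w_{q_3}(k_3),\qquad A(\bk)=\#\{n\leq x:\bs(n)=\bk\}.
\]

\begin{theorem}\label{thm_local}
As $x\to\infty$,
\begin{equation}\label{eq_tv}
 \sum_{\bk\in\ZZ^3}\big|A(\bk)-xI\,W(\bk)\mathbf 1_\Gamma(\bk)\big|=o(x).
\end{equation}
Furthermore, uniformly for $\bk\in\Gamma$,
\begin{equation}\label{eq_lower}
 A(\bk)\geq xI\,W(\bk)-o\big(x(\log x)^{-3/2}\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $q\geq2$.
\begin{enumerate}
\item Uniformly for all sets $\mathcal K$ of integers,
\[
 \#\{n\leq x: s_q(\sigma(n)-n)\in\mathcal K\}=\#\{n\leq x: s_q(n)\in\mathcal K\}+o(x).
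\]
In particular, the conjecture of Erd\H{o}s, Granville, Pomerance and Spiro holds for every set of the form $\{n:s_q(n)\in\mathcal K\}$.
\item We have
\[
 \#\{n\leq x: s_q(n)=s_q(\varphi(n))=s_q(\sigma(n))\}\geq\left(\frac{2\sqrt3}{\pi(q+1)}+o(1)\right)\frac{x}{\log_qx}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
The terms in \eqref{eq_tv} need not all be $o(x(\log x)^{-3/2})$. Take $a=0$ and all bases equal to $10$. A prime $p\equiv1\bmod 10$ has $\bs(p)=(k,k-1,k+1)\notin\Gamma$, where $k=s_{10}(p)$. By Theorem \ref{thm_DMR} and the pigeonhole principle, one such triple is attained $\gg x(\log x)^{-3/2}$ times.
\end{remark}

\begin{remark}
Taken alone, $\varphi(vp)=\varphi(v)(p-1)$ is a product of two factors from fairly dense sets. This is the setting of the bilinear estimates in \cite{MRprimes}, and the same applies to $\sigma$. Neither the joint problem nor the function $\sigma(n)-n$ has this form. We therefore fix $v$ and work along several arithmetic progressions whose steps can be much larger than their length.
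\end{remark}

\subsection{Notation}
We write $\e(\xi)=\exp(2\pi i\xi)$, and $\|\xi\|$ is the distance from $\xi$ to $\ZZ$. Complex conjugation is denoted by $\mathcal C$, and averages by $\EE$. The letter $p$ denotes a prime, and $\Omega(n)$ counts prime factors with multiplicity. For an integer $B\geq1$ let
\[
 \Phi_B(\xi)=\Big|\frac1B\sum_{0\leq n<B}\e(n\xi)\Big|^2=\frac1B\sum_{|n|<B}\Big(1-\frac{|n|}B\Big)\e(n\xi).
\]
Throughout, $0<\delta<1/100$ is fixed and $x$ is sufficiently large. Implied constants, and the positive constants $c$, may depend on $\delta$ and on the bases. We abbreviate
\begin{enumerate}
\item $\lambda=\log x$ and $\ell=\log\log x$,
\item $Q=(q_1-1)(q_2-1)(q_3-1)$,
\item $\bg(n)=(g_1(n),g_2(n),g_3(n))$.
\end{enumerate}

\section{Structure of this paper}
Below we state the four propositions on which Theorem \ref{thm_local} rests. Section \ref{sec_prelim} supplies the lemmas that they need, and Sections \ref{sec_linear} to \ref{sec_small} contain their proofs. Theorem \ref{thm_local} is proved in Section \ref{sec_local}. Theorem \ref{thm_mod} and Corollary \ref{cor} are deduced in Section \ref{sec_mod}.

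\subsection{Overview of the proof of Theorem \ref{thm_local}}
Write $n=vp$, where $p\nmid v$ is the largest prime factor of $n$, and put $u=p-1$. Then
\begin{equation}\label{eq_linear}
 g_i(vp)=g_i(v)\,u+b_i(v),\qquad b_1(v)=v,\quad b_2(v)=0,\quad b_3(v)=2\sigma(v)-av.
\end{equation}
So we have three arithmetic progressions in $u$, with steps $g_i(v)$. We proceed as follows.
\begin{enumerate}
\item We show that the steps rarely satisfy an approximate linear relation modulo $1$.
\item In the absence of such relations, we remove all digits but one block from the characteristic function of $\bs(n)$. This bounds it at large frequencies.
\item At small frequencies, we compare the digits with independent random digits.
\end{enumerate}
We begin by discarding some atypical integers.

\begin{definition}[Regular integers]
An integer $v\leq x$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $\Omega(\varphi(v))\leq\ell^3$ and $\Omega(\sigma(v))\leq\ell^3$,
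\item[(R2)] each of the intervals
\[
 (z_1,Z_1]=\big(\exp(\lambda^{1/8}),\exp(\lambda^{1/4})\big],\qquad (z_2,Z_2]=\big(x^{\delta^2},x^{\delta/10}\big]
\]
contains at least two primes that divide $v$ exactly once,
\item[(R3)] $Q$ divides $\varphi(v)$ and $\sigma(v)$.
\end{enumerate}
\end{definition}

\begin{definition}[Rectangles]
Let $V,P\geq x^\delta$ be real numbers with $VP=x$. Let $\mathcal V\subset[1,V]$ be a set of at least $V/\lambda^3$ regular integers. Let $\mathcal P\subset[1,P]$ be a set of at least $P/\lambda^3$ primes, none of which divides an element of $\mathcal V$. If all products $vp$ with $v\in\mathcal V$ and $p\in\mathcal P$ are congruent to $r$ modulo $Q$, we call the set of these products a \emph{rectangle of class $r$}. Its characteristic function is
\[
 \chi(\theta)=\EE_{v\in\mathcal V}\,\EE_{p\in\mathcal P}\ \e(\theta\cdot\bs(vp)),\qquad\theta\in\RR^3 .
\]
\end{definition}

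The products $vp$ are distinct, and (R3) shows that $\bs(vp)\in\Gamma_r$.

\begin{lemma}\label{lem_cover}
Let $\varepsilon>0$. If $\delta$ is small enough and $x$ is large, then all but at most $\varepsilon x$ of the integers $n\leq x$ can be partitioned into rectangles.
\end{lemma}
\begin{proof}
Let $P_j=(1+1/\lambda)^j$, and consider those $j$ with $x^\delta\leq P_{j-1}$ and $P_j\leq x^{1-\delta}$. Take the primes in $(P_{j-1},P_j]$, and the regular $v\leq x/P_j$ without prime factors above $P_{j-1}$. Split both sets into residue classes modulo $Q$. This gives $O(\lambda^2)$ disjoint product sets. Those with fewer than $x/\lambda^3$ elements contain $o(x)$ integers altogether, and the others are rectangles with $P=P_j$.

Now let $n=vp\leq x$, with $p$ its largest prime factor, lie in none of the product sets. Then one of the following holds.
\begin{enumerate}
\item $p\leq2x^\delta$ or $p>x^{1-\delta}/2$. By Mertens' estimates this happens for at most $C\delta x+o(x)$ integers, where $C$ is absolute.
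\item $n>x/(1+1/\lambda)$. This happens for $o(x)$ integers.
\item $pp'\mid n$ for a prime $p'$ with $x^\delta<p'\leq p\leq(1+1/\lambda)p'$. Summing $x/(pp')$ shows that this happens for $O(x\ell/\lambda)$ integers.
\item None of the above holds, and $v$ is not regular.
\end{enumerate}
In the last case $\gcd(v,p)=1$, and $v$ contains all prime factors of $n$ below $x^\delta$.

Almost all $n\leq x$ have at most $2\ell$ distinct prime factors and squarefull part at most $\lambda$. Moreover,
\[
 \sum_{\substack{m\leq x+1\\ \Omega(m)>10\ell}}\frac1m\leq\Big(\frac32\Big)^{-10\ell}\prod_{p\leq x+1}\Big(1-\frac3{2p}\Big)^{-1}\ll\lambda^{-2}.
\]
So only $o(x)$ integers $n$ have a prime factor $p'$ with $\Omega(p'-1)>10\ell$ or $\Omega(p'+1)>10\ell$. Hence (R1) fails for $o(x)$ integers $n$.

The reciprocals of the primes in the two intervals of (R2) add up to $\ell/8+o(1)$ and $\log(1/(10\delta))+o(1)$. Only $o(x)$ integers are divisible by the square of such a prime. By the Tur\'an--Kubilius inequality, (R2) fails for at most $\varepsilon x/2$ integers if $\delta$ is small.

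Finally, almost all $n\leq x$ are divisible exactly once by a prime $\equiv1\bmod Q$ below $\lambda$, and likewise by a prime $\equiv-1\bmod Q$. This is because the reciprocals of the primes in either class have divergent sum. Thus (R3) fails for $o(x)$ integers.
\end{proof}

The first proposition says that a linear form in $\bg(v)$ can concentrate modulo $1$ only if all its coefficients are nearly rational.

\begin{proposition}[Linear forms]\label{prop_linear}
Let $(z,Z]$ be one of the intervals in \textup{(R2)}. Suppose that
\[
 T\geq\exp(\ell^7),\qquad z\geq T^{100},\qquad T^{100}Z^2\leq V\leq x,\qquad 0<\eta\leq T^{-100}.
\]
Let $\gamma\in\RR^3$ and $\beta\in\RR$, and assume that $\|\gamma\cdot\bg(v)-\beta\|\leq\eta$ for at least $V/T$ regular integers $v\leq V$. Then there is an integer $1\leq h\leq T^{150}$ with
\[
 \|h\gamma_i\|\leq T^{200}\eta Z^2/V\qquad(i=1,2,3).
\]
\end{proposition}

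The second proposition concerns arbitrary arithmetic progressions. Its proof removes one block of digits after another by the Cauchy--Schwarz inequality. This method is due to Spiegelhofer \cite{level}. It was developed for steps that are an arbitrary power of the length by Drmota and Spiegelhofer \cite{DS} in the bases $2$ and $3$, and by Jelinek \cite{Jelinek} in multiplicatively independent bases. We have to allow equal bases, and so we put the independence hypothesis on the steps.

\begin{proposition}[Arithmetic progressions]\label{prop_AP}
Fix $H\geq1$ and any bases $q_1,\dots,q_t\geq2$, and write $q=q_1$. Let $L\geq1$, $\kappa\geq7L$ and $N\geq R^{100}$ be integers, where $R=q^L$. Let $d_i,b_i\geq0$ be integers with $d_iN+b_i\leq R^H$. Assume the following.
\begin{enumerate}
\item[(A1)] $\|hd_1/q^{\kappa+7L}\|\geq N^{-1/4}$ for all integers $1\leq|h|\leq R^{45}$.
\item[(A2)] $\|hd_1/q^{\kappa}+h'd_i/q_i^k\|\geq N^{-1/4}$ for all integers $1\leq|h|\leq R^6$ and $|h'|\leq R^6$, all $i$, and all $k\geq0$ with $q_i^{k-1}\leq R^H$, except when $i=1$ and $|k-\kappa|<7L$.
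\end{enumerate}
Then for all real $\theta_1,\dots,\theta_t$,
\[
 \frac1N\sum_{0\leq u<N}\e\Big(\sum_{i=1}^t\theta_is_{q_i}(d_iu+b_i)\Big)\ll\exp\big(-c\|(q-1)\theta_1\|^2L\big).
\]
The constants depend only on $H$ and $q_1,\dots,q_t$.
\end{proposition}

From these we obtain the two estimates needed for Fourier inversion. Both hold uniformly over all rectangles.

\begin{proposition}[Large frequencies]\label{prop_large}
For all $\theta\in\RR^3$,
\[
 \chi(\theta)\ll\lambda^2\exp\Big(-c\lambda\max_i\|(q_i-1)\theta_i\|^2\Big).
\]
\end{proposition}

\begin{proposition}[Small frequencies]\label{prop_small}
If $|\theta_i|\leq\ell/\sqrt\lambda$ for $i=1,2,3$, then
\[
 \chi(\theta)=\prod_{i=1}^3\e(\theta_i\mu_{q_i})\exp(-2\pi^2\tau_{q_i}^2\theta_i^2)+O(\lambda^{-1/7}).
\]
\end{proposition}

\section{Preliminaries}\label{sec_prelim}
We start with a standard lemma of Vinogradov type.

\begin{lemma}\label{lem_vino}
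Let $T\geq1$, $N\geq2T$ and $0<\eta\leq1/(8T)$. Suppose that $\|n\alpha+\beta\|\leq\eta$ for at least $N/T$ integers $n\in[1,N]$. Then some integer $1\leq h\leq2T$ satisfies
\[
 \|h\alpha\|\leq32T^2\eta/N\qquad\text{and}\qquad\|h\beta\|\leq34T^2\eta.
\]
\end{lemma}
\begin{proof}
Two of the given integers have difference $1\leq h\leq2T$, and then $\xi=\|h\alpha\|\leq2\eta$. Some residue class modulo $h$ contains at least $N/(Th)$ of them. Along this class, $n\alpha+\beta$ moves around $\RR/\ZZ$ in equal steps of length $\xi$. If $\xi>0$, it follows that
\[
 \frac N{Th}\leq\Big(\frac{N\xi}h+2\Big)\Big(\frac{2\eta}\xi+1\Big)\leq\frac{4\eta N}h+\frac{8\eta}\xi\leq\frac N{2Th}+\frac{8\eta}\xi .
\]
This gives the first bound. The second follows from $\|h\beta\|\leq h\eta+N\xi$.
\end{proof}

Typical values of $\varphi$ and $\sigma$ have few preimages. Bounds of this kind appear in \cite{LP} and \cite{PV}, and a crude one is enough for us.

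\begin{lemma}\label{lem_fibre}
Let $f\in\{\varphi,\sigma\}$ and $\Omega(y)\leq\ell^3$. Then $f(w)=y$ for at most $\exp(\ell^7)$ integers $w\leq x$.
\end{lemma}
\begin{proof}
If $p^k$ exactly divides $w$, then $f(p^k)\mid y$ and $k\leq2\lambda$. The numbers $k$ and $f(p^k)$ determine $p$, so there are at most $2^{\ell^3+1}\lambda$ candidates for $p^k$. Since $f(p^k)>1$ except when $f=\varphi$ and $p^k=2$, the integer $w$ is a product of at most $\ell^3+1$ candidates. This leaves $\exp(O(\ell^6))$ possibilities.
\end{proof}

The next lemma is a quantitative form of Kronecker's theorem. It provides shifts that move one block of digits in a prescribed way and leave another block alone.

\begin{lemma}\label{lem_kron}
Let $U\geq2$ be an integer and $\eta>0$. Suppose that $\|h\alpha+h'\beta\|\geq\eta$ for all integers $1\leq|h|\leq U^3$ and $|h'|\leq U^3$. Then for every real $y$ there is an integer $M$ with
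\[
 |M|\leq U/\eta,\qquad\|M\alpha-y\|\leq1/U,\qquad\|M\beta\|\leq1/U.
\]
\end{lemma}
\begin{proof}
The function $\Delta(\xi)=\max(0,1-U\|\xi\|)$ has non-negative Fourier coefficients with sum $1$. We have $\widehat\Delta(0)=1/U$ and $\sum_{|h|>U^3}\widehat\Delta(h)\leq2/(\pi U)^2$. With $B=\lceil U/\eta\rceil$,
\[
 \frac1B\sum_{|M|<B}\Big(1-\frac{|M|}B\Big)\Delta(M\alpha-y)\Delta(M\beta)
 =\sum_{h,h'}\widehat\Delta(h)\widehat\Delta(h')\e(-hy)\Phi_B(h\alpha+h'\beta).
\]
The terms with $h=0$ are non-negative and contribute at least $U^{-2}$. Since $\Phi_B(\xi)\leq(2B\|\xi\|)^{-2}$, the terms covered by the hypothesis contribute at most $U^{-2}/4$ in absolute value. The remaining terms contribute at most $4U^{-2}/\pi^2$. Hence the sum is positive, and some $M$ has the required properties.
\end{proof}

Such shifts rarely cause an unwanted carry.

\begin{lemma}\label{lem_carry}
Let $B\geq1$ be an integer and $Y(u)=\lfloor B(u\alpha+\beta)\rfloor\bmod B$. Let $M,y$ be integers with $\|M\alpha-y/B\|\leq\varepsilon/B$, where $0\leq\varepsilon<1$. Among any $N$ consecutive integers $u$, at most $\varepsilon N+|M|$ violate
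\[
 Y(u+M)\equiv Y(u)+y\bmod B.
\]
\end{lemma}
\begin{proof}
If $M=0$, then $B\mid y$ and the claim is trivial. Otherwise write $BM\alpha\equiv y+\xi\bmod B$ with $|\xi|\leq\varepsilon$. On a residue class $u=u_0+jM$, a violation requires
\[
 \lfloor\beta_0+(j+1)\xi\rfloor\neq\lfloor\beta_0+j\xi\rfloor,\qquad\text{where }\beta_0=B(u_0\alpha+\beta).
\]
Among $m$ consecutive values of $j$ this happens at most $\varepsilon m+1$ times. Now sum over the $|M|$ residue classes.
\end{proof}

We recall the box norm inequality. It follows by applying the Cauchy--Schwarz inequality once in each variable.

\begin{lemma}\label{lem_box}
Let $\mathcal Y$ be a finite set, and let $F,G_1,\dots,G_J$ be complex functions on $\mathcal Y^J$. Suppose that $|G_j|\leq1$ and that $G_j$ does not depend on the $j$th variable. Then
\[
 \big|\EE\,FG_1\cdots G_J\big|^{2^J}\leq\EE_{y^{(0)},y^{(1)}\in\mathcal Y^J}\prod_{\omega\in\{0,1\}^J}\mathcal C^{|\omega|}F\big(y_1^{(\omega_1)},\dots,y_J^{(\omega_J)}\big).
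\]
\end{lemma}

The last lemma is a variant of the Gowers uniformity of the sum of digits function, which Konieczny \cite{Konieczny} proved for the Thue--Morse sequence. As we are free to choose the set of shifts, a short direct argument suffices.

\begin{lemma}\label{lem_cube}
Fix $q\geq2$ and $J\geq1$, and let $R=q^L$. There is a non-empty set of integers $\mathcal Y\subset[0,R^{1/2}]$ such that, for every real $\theta$, the function $F(y)=\e(\theta s_q(y\bmod R))$ satisfies
\[
 \EE_{0\leq y_0<R}\ \EE_{y^{(0)},y^{(1)}\in\mathcal Y^J}\prod_{\omega\in\{0,1\}^J}\mathcal C^{|\omega|}F\Big(y_0+\sum_{j=1}^Jy_j^{(\omega_j)}\Big)\ll\exp\big(-c\|(q-1)\theta\|^2L\big).
\]
The constants depend only on $q$ and $J$.
\end{lemma}
\begin{proof}
Choose $\rho$ minimal with $q^\rho>J$, and put $w=\rho+2$ and $m=\lfloor L/(2w)\rfloor$. Let
\[
 \mathcal Y=\Big\{\sum_{0\leq\nu<m}\epsilon_\nu q^{\nu w}:\epsilon_\nu\in\{0,1\}\Big\}.
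\]
By the $\nu$th \emph{group} of an integer we mean its $\nu$th digit in base $q^w$. In the additions $y_0+\sum_jy_j^{(\omega_j)}$, every carry between groups is at most $1$. Call an odd index $\nu<m$ \emph{special} if
\begin{enumerate}
\item for all $j$, the $\nu$th group of $y_j^{(0)}$ is $0$ and that of $y_j^{(1)}$ is $1$,
\item the $(\nu-1)$th group of $y_0$ is $0$,
\item the $\nu$th group of $y_0$ is $q^\rho-J$ or $q^{\rho+1}-J$.
\end{enumerate}
The odd indices are special independently of each other, each with probability $\pi_0=2\cdot4^{-J}q^{-2w}$.

If $\nu$ is special, no carry enters or leaves the $\nu$th group, whatever $\omega$ is. Switching between the two values in (3) therefore changes neither the other groups of the $2^J$ sums nor the set of special indices. Moreover,
\[
 s_q(q^{\rho+1}-J+|\omega|)-s_q(q^\rho-J+|\omega|)=\begin{cases}q-1&\text{if }|\omega|<J,\\0&\text{if }|\omega|=J.\end{cases}
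\]
Since $\sum_\omega(-1)^{|\omega|}=0$, the switch multiplies the product over $\omega$ by $\e(\pm(q-1)\theta)$. Averaging over all switches gives a factor of modulus
\[
 |\cos\pi(q-1)\theta|\leq1-4\|(q-1)\theta\|^2
\]
for each special index. The whole average is therefore at most $(1-4\pi_0\|(q-1)\theta\|^2)^{\lfloor m/2\rfloor}$ in absolute value.
\end{proof}

\section{Linear forms in $v$, $\varphi(v)$ and $\sigma(v)$}\label{sec_linear}
In this section we prove Proposition \ref{prop_linear}. Put
\[
 \bff(v)=(f_1(v),f_2(v),f_3(v))=(v,\varphi(v),\sigma(v)),\qquad D=\operatorname{diag}(0,-1,1).
\]
For $p\nmid w$ we have $\bff(wp)=(p+D)\bff(w)$. The entries of $D$ are distinct, and this lets us separate the three functions by removing two prime factors from $v$.

\begin{proof}[Proof of Proposition \ref{prop_linear}]
We have $\gamma\cdot\bg=\zeta\cdot\bff$, where $\zeta=(\gamma_1-a\gamma_3,\gamma_2,\gamma_3)$.

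Write each of the given integers as $v=wp$ with $p\in(z,Z]$ and $p\nmid w$. There is a power of two $P\in(z,2Z)$ such that $P/2<p\leq P$ for at least $V/T^2$ of them. For these we have $w\leq V_1:=2V/P$, and $V/Z\leq V_1\leq V$. Each $w$ occurs with at most $P$ primes $p$. Hence at least $V_1/(4T^2)$ values of $w$ occur with at least $P/(4T^2)$ primes each. For such a $w$, all these primes satisfy
\[
 \big\|p\,\zeta\cdot\bff(w)+D\zeta\cdot\bff(w)-\beta\big\|\leq\eta .
\]
Lemma \ref{lem_vino}, with $N=P$ and with $4T^2$ in place of $T$, gives an integer $1\leq h_1\leq8T^2$ such that
\[
 \|h_1\zeta\cdot\bff(w)\|\leq512T^4\eta,\qquad\|h_1D\zeta\cdot\bff(w)-h_1\beta\|\leq544T^4\eta .
\]
We take the most frequent value of $h_1$. Then $h_1\leq T^3$, and for at least $V_1/T^5$ integers $w\leq V_1$ we have
\begin{equation}\label{eq_peel}
 \big\|h_1(D-d)\zeta\cdot\bff(w)-h_1\beta\big\|\leq T^5\eta\qquad\text{for all }d\in\{0,-1,1\}.
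\end{equation}

Fix $j\in\{1,2,3\}$, and let $d,d'$ be the two diagonal entries of $D$ other than the $j$th. Each $w$ in \eqref{eq_peel} is still divisible exactly once by a prime in $(z,Z]$. So we can repeat the argument, starting from \eqref{eq_peel}, with $T^5$ and $T^5\eta$ in place of $T$ and $\eta$. The hypotheses of Lemma \ref{lem_vino} hold both times, because $z\geq T^{100}$ and $\eta\leq T^{-100}$.

The $j$th coordinate of $(D-d')(D-d)\zeta$ is $-\zeta_j$ or $2\zeta_j$, and its other coordinates vanish. We therefore obtain an integer $1\leq h_2\leq2T^{18}$ and real numbers $\beta'$ and $V_2\in[V/Z^2,V]$ such that
\[
 \|h_2\zeta_jf_j(w)-\beta'\|\leq T^{30}\eta
\]
for at least $V_2/T^{25}$ integers $w\leq V_2$.

Each of these $w$ divides a regular $v$ and is coprime to $v/w$, so $f_j(w)\mid f_j(v)$. By (R1) and Lemma \ref{lem_fibre}, at most $T$ of them give the same value $f_j(w)$; for $j=1$ this is trivial. Also $f_j(w)\leq w(1+\log w)\leq TV_2$. Thus at least $V_2/T^{26}$ integers $y\in[1,TV_2]$ satisfy $\|h_2\zeta_jy-\beta'\|\leq T^{30}\eta$. Lemma \ref{lem_vino}, with $T^{27}$ in place of $T$, now yields a multiple $h^{(j)}$ of $h_2$ with
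\[
 1\leq h^{(j)}\leq T^{46},\qquad\|h^{(j)}\zeta_j\|\leq T^{84}\eta Z^2/V .
\]
Since $\gamma=(\zeta_1+a\zeta_3,\zeta_2,\zeta_3)$, the integer $h=h^{(1)}h^{(2)}h^{(3)}$ has the required properties.
\end{proof}

\section{Arithmetic progressions with large steps}\label{sec_AP}
In this section we prove Proposition \ref{prop_AP} and then deduce Proposition \ref{prop_large}.

\begin{proof}[Proof of Proposition \ref{prop_AP}]
We may assume that $L$ is large. Let $S$ be the average to be estimated.

A \emph{block} of the $i$th progression is an interval $[k,k')$ of digit positions. It has \emph{size} $B=q_i^{k'-k}$ and \emph{frequency} $d_i/q_i^{k'}$. Its \emph{value} at $u\in\ZZ$ is
\[
 Y(u)=\big\lfloor(d_iu+b_i)/q_i^k\big\rfloor\bmod B,
\]
and its \emph{factor} is $\e(\theta_is_{q_i}(Y(u)))$. The function $Y$ has the form considered in Lemma \ref{lem_carry}, with $\alpha$ equal to the frequency.

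In the first progression we single out the main block $[\kappa-L,\kappa)$ and its two neighbours $[\kappa-7L,\kappa-L)$ and $[\kappa,\kappa+7L)$. Let $Y_0$ be the value of the main block and $\alpha=d_1/q^\kappa$ its frequency. Cut all other positions $k$ with $q_i^k\leq R^H$, in all $t$ progressions, into $J-1$ blocks of size at most $R$, where $J=O(1)$. Denote their frequencies by $\beta_1,\dots,\beta_{J-1}$ and their factors by $G_1,\dots,G_{J-1}$. Let $G_J$ be the product of the factors of the two neighbours. With $F(y)=\e(\theta_1s_q(y\bmod R))$ we have
\[
 S=\EE_{0\leq u<N}\,G(u),\qquad G(u)=F(Y_0(u))\prod_{j=1}^JG_j(u).
\]

We now choose the shifts. Let $y$ be an integer. For $1\leq j<J$, condition (A2) and Lemma \ref{lem_kron} with $U=R^2$ give an integer $M_j(y)$ such that
\begin{equation}\label{eq_shift1}
 \|M_j(y)\alpha-y/R\|\leq R^{-2},\qquad\|M_j(y)\beta_j\|\leq R^{-2}.
\end{equation}
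Let $\alpha^+=\alpha/R^7$. Condition (A1) and Lemma \ref{lem_kron}, with $U=R^{15}$ and $\beta=0$, give an integer $M_J(y)$ with $\|M_J(y)\alpha^+-y/R^8\|\leq R^{-15}$. Therefore
\begin{equation}\label{eq_shift2}
 \|M_J(y)\alpha-y/R\|\leq R^{-8},\qquad\|M_J(y)R^8\alpha^+\|\leq R^{-7},
\end{equation}
and, if $0\leq y\leq R^{1/2}$,
\begin{equation}\label{eq_shift3}
 \|M_J(y)\alpha^+\|\leq2R^{-15/2}.
\end{equation}
Note that the lower neighbour has size $R^6$ and frequency $R^8\alpha^+$, while the upper one has size $R^7$ and frequency $\alpha^+$. We also put $M_0=M_J$. All these shifts have absolute value at most $R^{15}N^{1/4}\leq N^{1/2}$.

Let $\mathcal Y$ be the set from Lemma \ref{lem_cube}. Fix $0\leq y_0<R$ and $y_1,\dots,y_J\in\mathcal Y$, and put $M=\sum_{j=0}^JM_j(y_j)$. Then $S=\EE_uG(u+M)+O(N^{-1/2})$. We apply Lemma \ref{lem_carry} to one shift at a time, using \eqref{eq_shift1}--\eqref{eq_shift3}. For all but $O(NR^{-1/2})$ values $0\leq u<N$, this gives
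\begin{align*}
 Y_0(u+M)&\equiv Y_0(u)+y_0+y_1+\dots+y_J\bmod R,\\
 G_j(u+M)&=G_j\big(u+M-M_j(y_j)\big)\qquad(1\leq j\leq J).
\end{align*}
Averaging over $y_0,\dots,y_J$, we obtain
\[
 S=\EE_{u,y_0}\,\EE_{y_1,\dots,y_J}F\big(Y_0(u)+y_0+\dots+y_J\big)\prod_{j=1}^JG_j\big(u+M-M_j(y_j)\big)+O(R^{-1/2}).
\]
The $j$th factor of the product does not depend on $y_j$. We apply Lemma \ref{lem_box} to the inner average and H\"older's inequality to the outer one. For each $u$, the number $Y_0(u)+y_0$ is uniformly distributed modulo $R$. Hence the $2^J$th power of the modulus of the main term is at most the average in Lemma \ref{lem_cube}. That lemma completes the proof, after decreasing $c$ to absorb $O(R^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_large}]
Let $N=\lfloor P\rfloor$. We use \eqref{eq_linear}, apply the Cauchy--Schwarz inequality in $p$, and extend the sum from $u=p-1$ to all $0\leq u<N$. This gives
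\begin{equation}\label{eq_cs}
 |\chi(\theta)|^2\leq\lambda^3\,\EE_{v,v'\in\mathcal V}\,|S(v,v')|,
\end{equation}
where
\[
 S(v,v')=\frac1N\sum_{0\leq u<N}\e\Big(\sum_{i=1}^3\theta_i\big(s_{q_i}(g_i(v)u+b_i(v))-s_{q_i}(g_i(v')u+b_i(v'))\big)\Big).
\]
Choose $j$ so that $\|(q_j-1)\theta_j\|$ is maximal, and write $q=q_j$. We will apply Proposition \ref{prop_AP} to these six progressions, taking the one with step $g_j(v)$ as the first. Let $R=q^L$ and $q^\kappa$ be the largest powers of $q$ with
\[
 R\leq x^{\delta^2/10^6},\qquad q^\kappa\leq x^{\delta/4}.
\]
The size conditions of Proposition \ref{prop_AP} hold with $H$ depending only on $\delta$.

Fix $v'$. Conditions (A1) and (A2) consist of at most $R^{46}$ inequalities. Each has the form $\|\gamma\cdot\bg(v)-\beta\|\geq N^{-1/4}$, with $\gamma$ and $\beta$ independent of $v$. The coordinate $\gamma_j$ is one of
\[
 \frac h{q^{\kappa+7L}},\qquad\frac h{q^\kappa},\qquad\frac h{q^\kappa}+\frac{h'}{q^k}\quad(|k-\kappa|\geq7L).
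\]
Here $1\leq|h|\leq R^{45}$, and in the last case $|h|,|h'|\leq R^6$.

Put $T=R^{50}$, and suppose that one of these inequalities fails for at least $V/T$ values $v\in\mathcal V$. Proposition \ref{prop_linear} applies with the interval $(z_2,Z_2]$ and $\eta=N^{-1/4}$. It gives an integer $1\leq h_0\leq R^{7500}$ with
\begin{equation}\label{eq_toosmall}
 \|h_0\gamma_j\|\leq x^{-\delta/2}<q^{-\kappa-7L}.
\end{equation}
We show that this is impossible, using $4h_0R^{45}<q^{\kappa/2}$.

In the first two cases, and in the third when $k\geq\kappa+7L$, we have $q^{-\kappa-7L}\leq|h_0\gamma_j|\leq1/2$. This contradicts \eqref{eq_toosmall}. Now let $k\leq\kappa-7L$. Then \eqref{eq_toosmall} forces $q^\kappa$ to divide $h_0(h+h'q^{\kappa-k})$. This integer is non-zero, because $1\leq|h|<q^{\kappa-k}$. If $k\geq\kappa/2$, its absolute value is less than $q^\kappa$, a contradiction. If $k<\kappa/2$, we get $q^{\kappa-k}\mid h_0h$, although $0<|h_0h|<q^{\kappa/2}$.

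So (A1) and (A2) hold for all but a proportion $\lambda^3R^{-4}\leq R^{-1}$ of the pairs $(v,v')$. Since $L\gg\lambda$, the claim follows from \eqref{eq_cs} and Proposition \ref{prop_AP}.
\end{proof}

\section{Comparison with independent digits}\label{sec_small}
In this section we prove Proposition \ref{prop_small}. We use the moment method of Bassily and K\'atai \cite{BK}, with a growing number of moments as in \cite{DMR}. Put $\Lambda=\lceil\lambda^{1/3}\rceil$, and let $n=vp$ be uniformly distributed in the rectangle.

\begin{lemma}\label{lem_weyl}
If $2^\Lambda/x\leq\max_i|\gamma_i|\leq2^{-\Lambda/2}$, then $|\EE\,\e(\gamma\cdot\bg(n))|\leq\exp(-\ell^7)$.
\end{lemma}
\begin{proof}
We argue as for \eqref{eq_cs} and sum the geometric series in $u$. This gives
\[
 |\EE\,\e(\gamma\cdot\bg(n))|^2\leq\lambda^3\,\EE_{v,v'\in\mathcal V}\min\Big(1,\frac1{P\,\|\gamma\cdot\bg(v)-\gamma\cdot\bg(v')\|}\Big).
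\]
Let $T=\exp(\ell^8)$ and fix $v'$. Suppose that the distance in the denominator is at most $T/P$ for at least $V/T$ values of $v$. Proposition \ref{prop_linear}, with the interval $(z_1,Z_1]$, gives an integer $1\leq h\leq T^{150}$ with
\[
 \|h\gamma_i\|\leq T^{201}Z_1^2/x<2^\Lambda/x\qquad(i=1,2,3).
\]
But $|h\gamma_i|\leq1/2$, so $\|h\gamma_i\|\geq|\gamma_i|$, and this contradicts the hypothesis. Hence $|\EE\,\e(\gamma\cdot\bg(n))|^2\ll\lambda^6/T$.
\end{proof}

Let $E_i=\lfloor\log_{q_i}x\rfloor-\Lambda$ and $\psi_i(\xi)=\lfloor q_i\{\xi\}\rfloor-(q_i-1)/2$, where $\{\xi\}$ is the fractional part. Let $y_1,y_2,y_3$ be independent real random variables, with $y_i$ uniform in $[0,q_i^{E_i})$. For $\Lambda\leq k<E_i$ put
\[
 X_{i,k}=\psi_i\big(g_i(n)/q_i^{k+1}\big),\qquad X'_{i,k}=\psi_i\big(y_i/q_i^{k+1}\big).
\]
These are the centred digits of $g_i(n)$ and of $y_i$. The $X'_{i,k}$ are independent. Let $K=2\lceil\ell^3\rceil$.

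\begin{lemma}\label{lem_moments}
For any $m\leq K$ pairs $(i,k)$ as above, with repetitions allowed,
\[
 \EE\prod X_{i,k}=\EE\prod X'_{i,k}+O(\exp(-\ell^5)).
\]
\end{lemma}
\begin{proof}
Let $B=\lceil\exp(\ell^6)\rceil$, and let $\widetilde\psi_i$ be the Fej\'er mean of $\psi_i$ of order $B^2$. Then $|\widetilde\psi_i|\leq q_i$, and the absolute values of its Fourier coefficients add up to $O(\log B)$. The function $\psi_i$ is constant between consecutive multiples of $1/q_i$, so
\[
 |\psi_i(\xi)-\widetilde\psi_i(\xi)|\ll\min\Big(1,\frac1{B^2\|q_i\xi\|}\Big)\ll\frac1B+\Phi_B(q_i\xi).
\]
Expanding $\Phi_B$ and using Lemma \ref{lem_weyl}, we see that the right-hand side has mean $O(1/B)$ when $\xi=g_i(n)/q_i^{k+1}$. The same is clear for $\xi=y_i/q_i^{k+1}$. We may therefore replace each $\psi_i$ by $\widetilde\psi_i$ in both products, at a cost of $\exp(O(K))/B$.

Now expand the products. They become the same linear combination of the quantities $\e(\gamma\cdot\bg(n))$ and $\e(\gamma\cdot y)$ respectively, where
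\[
 \gamma_i\in q_i^{-E_i}\ZZ,\qquad|\gamma_i|\leq KB^22^{-\Lambda}\leq2^{-\Lambda/2}.
\]
The absolute values of the coefficients add up to at most $O(\log B)^K\leq\exp(\ell^4)$. The terms with $\gamma=0$ agree. If $\gamma\neq0$, then $\EE\,\e(\gamma\cdot y)=0$. In that case also $\max_i|\gamma_i|\geq2^\Lambda/x$, so Lemma \ref{lem_weyl} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_small}]
Put $X=2\pi\sum_{i,k}\theta_iX_{i,k}$, and define $X'$ in the same way. Since $0\leq g_i(n)\leq x(1+\lambda)$, we have left out $O(\Lambda)$ digits. Thus
\begin{equation}\label{eq_trunc}
 2\pi\,\theta\cdot\bs(n)=2\pi\sum_i\theta_i\mu_{q_i}+X+O(\ell\lambda^{-1/6}).
\end{equation}
We have $\sum_{i,k}2\pi|\theta_i|\leq\lambda$. By Lemma \ref{lem_moments}, the moments of $X$ and $X'$ up to order $K$ differ by $O(\lambda^K\exp(-\ell^5))=O(1/\lambda)$. The $X'_{i,k}$ are independent, bounded and centred, and $K$ is even. Hoeffding's lemma therefore gives
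\[
 \frac{\EE X'^K}{K!}\leq2^{-K}\,\EE\cosh(2X')\leq2^{-K}\exp(O(\ell^2))\ll\frac1\lambda .
\]
For real $\xi$, the Taylor polynomial of $\exp(i\xi)$ of degree $K-1$ has error at most $\xi^K/K!$. It follows that $\EE\exp(iX)=\EE\exp(iX')+O(1/\lambda)$.

Finally,
\[
 \EE\,\e(\theta_iX'_{i,k})=\exp\Big(-2\pi^2\theta_i^2\,\frac{q_i^2-1}{12}+O(\theta_i^4)\Big),
\]
and $k$ takes $\log_{q_i}x+O(\Lambda)$ values. Multiplying these factors and using \eqref{eq_trunc} proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm_local}}\label{sec_local}
\begin{proof}[Proof of Theorem \ref{thm_local}]
Consider a rectangle of class $r$, and let $\bk\in\Gamma_r$. All values of $\bs$ on the rectangle lie in $\Gamma_r$. So the proportion of its elements with $\bs(n)=\bk$ is
\[
 Q\int\chi(\theta)\e(-\theta\cdot\bk)\,d\theta,
\]
where we integrate over $|\theta_i|\leq1/(2(q_i-1))$. In this domain $\|(q_i-1)\theta_i\|\geq|\theta_i|$.

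By Proposition \ref{prop_large}, the part outside the cube $|\theta_i|\leq\ell/\sqrt\lambda$ contributes $O(\lambda^2\exp(-c\ell^2))$. Inside the cube we use Proposition \ref{prop_small}, and then extend the Gaussian integral to $\RR^3$. We find that the proportion equals
\begin{equation}\label{eq_rect}
 Q\,W(\bk)+O\big(\ell^3\lambda^{-3/2-1/7}\big).
\end{equation}

Let $\varepsilon>0$, and choose $\delta$ and the rectangles as in Lemma \ref{lem_cover}. For each $r$, the rectangles of class $r$ contain at least $(1/Q-2\varepsilon)x$ integers. The map $r\mapsto\Gamma_r$ is a homomorphism from $\ZZ/Q\ZZ$ onto $\Gamma/\Gamma_0$, a group of order $Q/I$. Hence each $\bk\in\Gamma$ lies in $\Gamma_r$ for exactly $I$ classes $r$. Summing \eqref{eq_rect} over the rectangles of these classes gives
\[
 A(\bk)\geq(1-2\varepsilon Q)\,xI\,W(\bk)-o(x\lambda^{-3/2}).
\]
We have $W(\bk)\ll\lambda^{-3/2}$, with a constant depending only on the bases. As $\varepsilon$ is arbitrary, this proves \eqref{eq_lower}.

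The function $w_q$ has integral $1$ and total variation $O(\lambda^{-1/2})$. So for every residue class $l\bmod m$,
\begin{equation}\label{eq_riemann}
 \sum_{k\equiv l\bmod m}w_q(k)=\frac1m+O(\lambda^{-1/2}).
\end{equation}
In particular $\sum_{\bk\in\Gamma}IW(\bk)=1+o(1)$. Since $\sum_\bk A(\bk)=\lfloor x\rfloor$, the left-hand side of \eqref{eq_tv} equals
\[
 2\sum_{\bk\in\Gamma}\max\big(0,\,xIW(\bk)-A(\bk)\big)+o(x).
\]
Fix $C>0$. By \eqref{eq_lower}, the terms with $|k_i-\mu_{q_i}|\leq C\sqrt\lambda$ for all $i$ contribute $o(x)$. Each other term is at most $xIW(\bk)$, and their sum is an arbitrarily small multiple of $x$ if $C$ is large. This proves \eqref{eq_tv}.
\end{proof}

\section{Proof of Theorem \ref{thm_mod} and Corollary \ref{cor}}\label{sec_mod}
\begin{proof}[Proof of Theorem \ref{thm_mod}]
The group $\Gamma$ is the disjoint union of $Q/I$ of the sets $\Gamma_r$. Since $\gcd(m_i,q_i-1)=1$, the conditions $k_i\equiv l_i\bmod m_i$ cut out of each of them a product of residue classes modulo $m_i(q_i-1)$. By \eqref{eq_riemann} and the assumption $m_i=o(\sqrt\lambda)$,
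\[
 \sum_{\substack{\bk\in\Gamma\\k_i\equiv l_i\bmod m_i}}IW(\bk)=\frac{1+o(1)}{m_1m_2m_3},
\]
uniformly in $l_1,l_2,l_3$. Both assertions now follow from \eqref{eq_tv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first part take $a=1$ and $q_1=q_2=q_3=q$. Then $\Gamma$ is given by $k_1+k_3\equiv k_2\equiv0\bmod q-1$. Both $\Gamma$ and $W$ are symmetric in $k_1$ and $k_3$, so the claim follows from \eqref{eq_tv}.

For the second part take $a=0$ and $q_1=q_2=q_3=q$. Then $I=(q-1)^2$, and $(k,k,k)\in\Gamma$ whenever $q-1$ divides $k$. We sum \eqref{eq_lower} over these $k$ with $|k-\mu_q|\leq C\sqrt\lambda$, and let first $x$ and then $C$ tend to infinity. The number of solutions is at least
\[
 (1+o(1))\,x(q-1)\int_\RR w_q(\xi)^3\,d\xi=(1+o(1))\frac{(q-1)x}{2\sqrt3\,\pi\tau_q^2},
\]
which is the stated bound.
\end{proof}

\end{document}
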